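# Natural p-means in Carnot groups: convergence for all 1<p<∞, a sharp Wiener criterion, and a rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos, Manfredi, Ricciotti and Stroffolini proved that natural $p$-mean approximations converge uniformly to $p$-harmonic functions in the first Heisenberg group, for $2\le p<\infty$ and under an exterior corkscrew condition. We treat every $1<p<\infty$ in every Carnot group. We prove locally uniform convergence on every bounded open set. We give a necessary and sufficient condition for uniform convergence to the solution of the Dirichlet problem. Under a measure density condition, which is weaker than the corkscrew condition, we obtain an algebraic rate for Hölder data.

## 1. Introduction

### Setting

Let $\mathbb G$ be a Carnot group of step $s$, dimension $N\ge2$ and homogeneous dimension $Q$, with dilations $\delta_t$. We use exponential coordinates, so $z^{-1}=-z$ and Lebesgue measure is bi-invariant. Write $z=(z',z'')$, where $z'\in\mathbb R^m$ is the first layer, and let $\nabla=(X_1,\dots,X_m)$ be the left-invariant horizontal gradient. Balls $B_r(x)$ refer to the Carnot–Carathéodory distance $d$.

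Fix $1<p<\infty$ and put $J(\xi)=|\xi|^{p-2}\xi$ for scalars and vectors. A function is *$p$-harmonic* if it is a continuous weak solution of $\sum_iX_i(|\nabla u|^{p-2}X_iu)=0$.

Let $K=-K$ be a bounded open neighbourhood of $0$ that is invariant under orthogonal transformations of $z'$. Examples are the Euclidean ball in $\mathbb R^N$, the Korányi ball in the Heisenberg group $\mathbb H$, and the standard gauge ball in any Carnot group. After rescaling the parameter $\varepsilon$ below, we may assume $K\subset B_1(0)$. Let $\pi$ be normalized Lebesgue measure on $K$. For $0<\varepsilon\le1$, the *natural $p$-mean* [IMW] is
$$\mu_\varepsilon f(x)=\operatorname*{argmin}_{t\in\mathbb R}\int_K|f(x\,\delta_\varepsilon z)-t|^p\,d\pi(z).$$

Let $\Omega\subset\mathbb G$ be bounded and open, let $g\in C(\partial\Omega)$, and let $G\in C_c(\mathbb G)$ extend $g$. We study the unique bounded measurable solution (Lemma 3.2) of
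$$u_\varepsilon=\mu_\varepsilon u_\varepsilon\ \text{ in }\Omega,\qquad u_\varepsilon=G\ \text{ in }\mathbb G\setminus\Omega.\tag{1.1}$$
Only the values of $G$ within distance $\varepsilon$ of $\Omega$ affect $u_\varepsilon|_\Omega$.

### Previous results

In $\mathbb R^N$, uniform convergence of $u_\varepsilon$ was proved by Manfredi and Stroffolini [MS] for $1<p\le\infty$ on Lipschitz domains, using [dTMP]. Closely related results are in [CIMW] and [dTL], and a general viscosity framework is in [dTRR]. The asymptotic expansion of $\mu_\varepsilon$ in Carnot groups is due to [AKPW].

To my knowledge, the best uniform convergence theorem for (1.1) in a noncommutative group is the following.

> **Theorem [DMRS].** Let $\mathbb G=\mathbb H$, let $K$ be the Korányi ball, and let $2\le p<\infty$. If $\Omega$ satisfies the exterior corkscrew condition, then $u_\varepsilon$ converges uniformly on $\overline\Omega$ to the solution of the Dirichlet problem.

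That paper leaves $1<p<2$ open. It obtains a rate only when the datum is itself $p$-harmonic with nonvanishing gradient. It uses viscosity solutions, which in $\mathbb H$ coincide with $p$-harmonic functions [Bi].

Equation (1.1) is also a nonlocal $p$-Laplace equation. For such equations, convergence in integral norms is known on regular Euclidean domains [AMRT, Fo]. In the linear case there are rates in $L^2$ and energy norms on $C^{1,1}$ domains [HST]. In Carnot groups, see [CV] for linear problems and [Gó] for $p=1$.

### New results

All three theorems hold for every $\mathbb G$, every $K$ as above, and every $1<p<\infty$.

**Theorem A (arbitrary open sets).** As $\varepsilon\to0$, $u_\varepsilon$ converges locally uniformly in $\Omega$ to a $p$-harmonic function $u$. The limit does not depend on $K$ or on the extension of $g$. If $G\in C_c^\infty(\mathbb G)$, then $u$, extended by $G$, minimizes $\int|\nabla v|^p$ among all $v\in W^{1,p}(\mathbb G)$ with $v=G$ almost everywhere outside $\Omega$.

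For a ball $U$ and a measurable set $F\Subset U$, define
$$\operatorname{cap}^*(F,U)=\inf\Big\{\int_U|\nabla\psi|^p:\ \psi\in W_0^{1,p}(U),\ \psi\ge1\text{ almost everywhere on }F\Big\}.$$
Unlike the usual capacity, this vanishes on Lebesgue null sets. For $y\in\partial\Omega$ and $j\ge0$, put
$$F_j=B_{2^{-j}}(y)\setminus\Omega,\qquad \gamma_j=2^{j(Q-p)}\operatorname{cap}^*\big(F_j,B_{2^{1-j}}(y)\big),$$
and consider the condition
$$\sum_{j\ge0}\gamma_j^{1/(p-1)}=\infty.\tag{W}$$

**Theorem B (sharp criterion).** A point $y\in\partial\Omega$ satisfies (W) if and only if
$$\lim_{\varepsilon\to0,\ \Omega\ni x\to y}u_\varepsilon(x)=G(y)\quad\text{for every }G\in C_c(\mathbb G).\tag{1.2}$$
Moreover, the following are equivalent:

1. For every continuous datum, $u_\varepsilon$ converges uniformly on $\overline\Omega$ to a function $u\in C(\overline\Omega)$ that is $p$-harmonic in $\Omega$ and equals $g$ on $\partial\Omega$.
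2. Every point of $\partial\Omega$ satisfies (W).

**Theorem C (rate).** Suppose that, for some $\kappa,t_0>0$,
$$|B_t(y)\setminus\Omega|\ge\kappa|B_t(y)|\qquad(y\in\partial\Omega,\ 0<t\le t_0),\tag{1.3}$$
and that $G$ is $\alpha$-Hölder with respect to $d$. Then
$$\sup_{\overline\Omega}|u_\varepsilon-u|\le C\varepsilon^{\gamma},$$
where $\gamma=\gamma(\mathbb G,K,p,\kappa,\alpha)>0$ and $C$ does not depend on $\varepsilon$.

The corkscrew condition implies (1.3). No assumption is made on the critical points of $u$.

**Corollary D.** Let $\theta_j=|F_j|/|B_{2^{-j}}|$.

- (a) For every $p$, (W) holds if $\limsup_j\theta_j>0$. For $p<Q$, it holds if $\sum_j\theta_j^{(Q-p)/(Q(p-1))}=\infty$.
- (b) For $p>Q$, (W) holds if and only if $\theta_j>0$ for all $j$. In particular, convergence is uniform whenever $\Omega$ is the interior of its closure.
- (c) In $\mathbb H$, statement 1 of Theorem B holds for all bounded Euclidean Lipschitz domains if and only if $p\ge2$.

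Part (a) and Theorem B contain the theorem of [DMRS] and settle its open range $1<p<2$. Part (c) goes beyond it for $p\ge2$ as well, since Euclidean $C^{1,\alpha}$ domains need not satisfy the corkscrew condition (see [DMRS]). To my knowledge, Theorem B is new for $p\neq2$ even in $\mathbb R^N$.

The usual capacity cannot replace $\operatorname{cap}^*$. For $p=2$ the Dirichlet problem on a slit disc is solvable, but (W) fails on the slit. We do not treat $p=1$ or $p=\infty$, and we do not claim that $\gamma$ is optimal.

### Method

We use energy estimates in place of barriers and viscosity solutions. Convergence in $L^p$ follows the ideas of [BBM, Po, AMRT]. It is upgraded to uniform convergence by a De Giorgi iteration that stops at scale $\varepsilon$ and ends with one application of (1.1). The Caccioppoli and logarithmic estimates adapt those of De Giorgi and Moser, in the nonlocal form of [DKP].

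The Wiener argument adapts that of Kilpeläinen and Malý [KM]. Imposing exterior values only almost everywhere goes back, for $p=2$, to the potential theory of Kac and Stroock [St]. The rate uses regularization by left translations, a device also used in [Wa].

## 2. Standard facts

$W^{1,p}$ denotes the horizontal Sobolev space. Functions in $W_0^{1,p}$ are extended by zero. We use freely the density of $C_c^\infty$ in $W^{1,p}(\mathbb G)$ and the usual product, chain and lattice rules. We also use the following published results.

**(F1) Poincaré, Sobolev and Rellich** (see [HK]). On a ball $B$ of radius $r$,
$$\|f-f_B\|_{L^p(B)}\le Cr\|\nabla f\|_{L^p(B)},$$
where $f_B$ is the average of $f$. For $f\in W_0^{1,p}(B)$,
$$\|f\|_{p_1}\le Cr^{1+Q/p_1-Q/p}\|\nabla f\|_p.$$
Here $p\le p_1\le Qp/(Q-p)$ if $p<Q$, $p\le p_1<\infty$ if $p=Q$, and $p\le p_1\le\infty$ if $p>Q$. The embedding $W_0^{1,p}(B)\subset L^p(B)$ is compact.

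**(F2) Continuity** (see [CDG, TW]). Weak solutions have continuous representatives. Uniform limits of $p$-harmonic functions are $p$-harmonic.

**(F3) Wolff potential estimate** ([TW]; stated in this form in [PV, §3]). Let $v\ge0$ be a weak supersolution in $B_{3r}(x)$, represented so that $v=\operatorname{ess\,liminf}v$ at every point. Define its Riesz measure $\omega$ by $\int\phi\,d\omega=\int J(\nabla v)\cdot\nabla\phi$ for $\phi\in C_c^\infty$. Put
$$\mathbf W^r\omega(x)=\int_0^r\Big(\frac{\omega(B_t(x))}{t^{Q-p}}\Big)^{1/(p-1)}\frac{dt}t.$$
Then, with constants depending only on $\mathbb G$ and $p$,
$$c\,\mathbf W^r\omega(x)\le v(x)\le C\Big(\inf_{B_r(x)}v+\mathbf W^{2r}\omega(x)\Big).$$

Finally, put $q=\max(p,2)$ and $\nu=\min(1,p-1)$. If $\|a\|_p,\|b\|_p\le\Lambda$ on some measure space, the elementary inequalities for $J$ and Hölder's inequality give
$$\|a-b\|_p^q\le C\Lambda^{q-p}\int(J(a)-J(b))\cdot(a-b),\tag{2.1}$$
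$$\|J(a)-J(b)\|_{p'}\le C\Lambda^{p-1-\nu}\|a-b\|_p^\nu.\tag{2.2}$$

Constants never depend on $\varepsilon$.

## 3. The energy

Suppressing $\varepsilon$ from the notation, define
$$Df(x,z)=\frac{f(x\,\delta_\varepsilon z)-f(x)}\varepsilon,\qquad Lf(x)=\int_KJ(Df(x,z))\,d\pi(z).$$
The symbol $\iint$ denotes integration against $dx\,d\pi(z)$, over $\mathbb G\times K$ unless indicated. Put
$$[f]_U=\|Df\|_{L^p(U\times K)},\qquad [f]=[f]_{\mathbb G}.$$

The involution $(x,z)\mapsto(x\,\delta_\varepsilon z,-z)$ preserves the measure and changes the sign of $Df$. Hence, for $f\in L^p_{\rm loc}$ and $\phi\in L^p$ with bounded support,
$$\iint J(Df)\,D\phi=-\frac2\varepsilon\int\phi\,Lf.\tag{3.1}$$

The number $\mu_\varepsilon f(x)$ is the zero of the strictly decreasing function $t\mapsto\int_KJ(f(x\,\delta_\varepsilon z)-t)\,d\pi$. Thus $\mu_\varepsilon$ is monotone, commutes with adding constants, and ignores null sets. Also, $Lf$ and $\mu_\varepsilon f-f$ have the same sign. Comparing with $t=0$ in the definition of $\mu_\varepsilon$ gives
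$$|\mu_\varepsilon f(x)|\le2\Big(\int_K|f(x\,\delta_\varepsilon z)|^p\,d\pi\Big)^{1/p}.\tag{3.2}$$

A bounded measurable $f$ on $\mathbb G$ is an *$\varepsilon$-subsolution in $U$* if $Lf\ge0$ at every point of $U$. If $\Phi$ is convex and nondecreasing and $a\ge0$ is a subgradient at $f(x)$, then $L(\Phi\circ f)(x)\ge a^{p-1}Lf(x)$. So such compositions preserve $\varepsilon$-subsolutions. The change of variables $x\mapsto x_0\delta_rx$ turns $\varepsilon$-subsolutions into $(\varepsilon/r)$-subsolutions.

**Lemma 3.1.** There is $\beta>0$ such that the following hold.

1. $\|f-f_{B_2}\|_{L^p(B_2)}\le C[f]_{B_2}$ for $f\in L^p_{\rm loc}$.
2. If $f\in L^p$ vanishes outside a ball of radius $R$, then
$$\|f\|_p\le C_R\big(|\{f\ne0\}|^\beta+\varepsilon\big)[f]\le C_R'[f].$$
3. Let $\varepsilon\to0$ along a sequence, and let $f_\varepsilon\in L^p$ vanish outside a fixed ball, with $[f_\varepsilon]$ bounded. Then a subsequence converges in $L^p$ to an element of $W^{1,p}(\mathbb G)$.

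*Proof.* Fix an even $\rho\in C_c^\infty(K)$ with $\int\rho=1$, and set
$$Sf(x)=\int f(x\,\delta_\varepsilon z)\rho(z)\,dz=\varepsilon^{-Q}\int f(y)\,\rho\big(\delta_{1/\varepsilon}(y^{-1}x)\big)\,dy.$$
Differentiating the last expression and using $\int X_i\rho=0$, we get
$$X_iSf(x)=\int_K Df(x,z)\,(X_i\rho)(-z)\,dz.$$
Therefore
$$|\nabla Sf(x)|+\varepsilon^{-1}|Sf(x)-f(x)|\le C\|Df(x,\cdot)\|_{L^p(\pi)}.$$
Parts 1 and 3 follow by applying the Poincaré inequality and the Rellich theorem to $Sf$. For part 2, fix a finite Sobolev exponent $p_1>p$ and put $\beta=1/p-1/p_1$. Then
$$\|f\|_p\le|\{f\ne0\}|^\beta\|Sf\|_{p_1}+\|f-Sf\|_p,$$
and (F1) applies to $Sf$. ∎

Let $\Gamma_\varepsilon=\{x\notin\Omega:d(x,\Omega)\le\varepsilon\}$.

**Lemma 3.2.** Problem (1.1) has a unique bounded measurable solution. It minimizes $[\,\cdot\,]$ over $G+L^p(\Omega)$ and satisfies $|u_\varepsilon|\le\|G\|_\infty$. If $\tilde u_\varepsilon$ is the solution with datum $\tilde G$, then
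$$\sup_\Omega|u_\varepsilon-\tilde u_\varepsilon|\le\sup_{\Gamma_\varepsilon}|G-\tilde G|.\tag{3.3}$$

*Proof.* The functional $[f]^p$ is convex and continuous on $G+L^p(\Omega)$. It is coercive by Lemma 3.1(2), so it has a minimizer $f$. By truncation we may assume $|f|\le\|G\|_\infty$. By (3.1), $f=\mu_\varepsilon f$ a.e. in $\Omega$. Replacing $f$ by $\mu_\varepsilon f$ in $\Omega$ changes it on a null set and gives a solution of (1.1).

Now let $u_\varepsilon,\tilde u_\varepsilon$ be any bounded solutions with data $G,\tilde G$. Put $k=\sup_{\Gamma_\varepsilon}|G-\tilde G|$ and $\phi=(u_\varepsilon-\tilde u_\varepsilon-k)_+\mathbf 1_\Omega$. If $D\phi(x,z)\ne0$, then both $x$ and $x\,\delta_\varepsilon z$ lie in $\Omega\cup\Gamma_\varepsilon$, where $\phi=(u_\varepsilon-\tilde u_\varepsilon-k)_+$. Hence $Du_\varepsilon-D\tilde u_\varepsilon$ is nonzero at $(x,z)$ and has the sign of $D\phi$. On the other hand, (3.1) gives
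$$\iint\big(J(Du_\varepsilon)-J(D\tilde u_\varepsilon)\big)D\phi=0.$$
So $[\phi]=0$, and $\phi=0$ a.e. Applying $\mu_\varepsilon$ gives $u_\varepsilon\le\tilde u_\varepsilon+k$ everywhere in $\Omega$. By symmetry we obtain (3.3), and hence uniqueness. ∎

By rotation invariance of $K$, and then by differentiation in $\xi$, there is $c_K>0$ with
$$\int_K|\xi\cdot z'|^p\,d\pi=c_K|\xi|^p,\qquad\int_KJ(\xi\cdot z')\,z'\,d\pi=c_KJ(\xi).\tag{3.4}$$
The curve $t\mapsto x\,\delta_tz$ is polynomial, with initial velocity $\sum_{i\le m}z_iX_i(x)$. So, for $x$ in a bounded set and $z\in K$, Taylor's formula gives
$$|Df(x,z)-\nabla f(x)\cdot z'|\le C\varepsilon\|f\|_{C^2(B_\varepsilon(x))}.\tag{3.5}$$
Here and below $C^2$ norms are Euclidean.

Let
$$V=\{\phi\in W^{1,p}(\mathbb G):\phi=0\text{ a.e. outside }\Omega\}.$$
This is a closed subspace, and $\|\nabla\phi\|_p$ is an equivalent norm on it. For $G\in C_c^\infty$, the functional $\int|\nabla v|^p$ therefore has a unique minimizer $u$ in $G+V$, and
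$$\int J(\nabla u)\cdot\nabla\phi=0\qquad(\phi\in V).\tag{3.6}$$

**Proposition 3.3.** If $G\in C_c^\infty$, then $u_\varepsilon\to u$ in $L^p(\mathbb G)$.

*Proof.* Let $f\in W^{1,p}(\mathbb G)$. Integration along horizontal curves and right invariance of the measure give $\|f(\cdot\,h)-f\|_p\le d(0,h)\|\nabla f\|_p$. Thus $[f]\le\|\nabla f\|_p$. By (3.4), (3.5) and density, $[f]^p\to c_K\|\nabla f\|_p^p$. Since $[u_\varepsilon]\le[u]$, we obtain
$$\limsup_{\varepsilon\to0}\,[u_\varepsilon]^p\le c_K\|\nabla u\|_p^p.$$

By Lemma 3.1(3), every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to v$ in $L^p$, with $v\in G+V$. For $\psi\in C_c^\infty(\mathbb G\times K)$,
$$\iint\psi\,Du_\varepsilon=\iint u_\varepsilon(x)\,\frac{\psi(x\,\delta_\varepsilon(-z),z)-\psi(x,z)}\varepsilon\longrightarrow-\iint v\,z'\cdot\nabla_x\psi=\iint\psi\,\nabla v\cdot z'.$$
So $Du_\varepsilon\rightharpoonup\nabla v\cdot z'$ weakly in $L^p$. Lower semicontinuity and (3.4) give $\|\nabla v\|_p\le\|\nabla u\|_p$. Hence $v=u$. ∎

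## 4. From $L^p$ convergence to uniform convergence

**Lemma 4.1.** Let $\eta\ge0$ be $\ell$-Lipschitz with compact support, and let $U$ contain the open $\varepsilon$-neighbourhood of $\{\eta>0\}$. If $w\ge0$ is an $\varepsilon$-subsolution in $\{\eta>0\}$, then
$$[\eta w]+[w]_{\{\eta=1\}}\le C\ell\,\|w\|_{L^p(U)}.$$

*Proof.* Let $a\ge b$ be the values of $w$ at the two points $x$ and $x\,\delta_\varepsilon z$. Let $\eta_1,\eta_2$ be the corresponding values of $\eta$, and let $\bar\eta=\max(\eta_1,\eta_2)$. Then
$$a\eta_1^p-b\eta_2^p\ge(a-b)\bar\eta^p-pa\bar\eta^{p-1}|\eta_1-\eta_2|.$$
By Young's inequality,
$$(a-b)^{p-1}(a\eta_1^p-b\eta_2^p)\ge\tfrac12(a-b)^p\bar\eta^p-Ca^p|\eta_1-\eta_2|^p.$$
The left side equals $\varepsilon^pJ(Dw)D(\eta^pw)$, whose integral is nonpositive by (3.1). Both points lie in $U$ whenever $\eta_1\ne\eta_2$. Hence
$$\iint\bar\eta^p|Dw|^p\le C\iint a^p|D\eta|^p\le C\ell^p\int_Uw^p.$$
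To finish, use $|D(\eta w)|\le\bar\eta|Dw|+a|D\eta|$. ∎

**Lemma 4.2.** If $w\ge0$ is an $\varepsilon$-subsolution in $B_{2r}$ and $\varepsilon\le r$, then
$$\sup_{B_r}w\le Cr^{-Q/p}\|w\|_{L^p(B_{2r})}.$$

*Proof.* By scaling, take $r=1$. Put
$$r_n=1+2^{-n},\qquad k_n=1-2^{-n},\qquad Y_n=\|(w-k_n)_+\|_{L^p(B_{r_n})},$$
and let $M=\max\{Q/p,\,1+1/(p\beta)\}$. We will choose small constants $\theta>0$ and $c_0\in(0,1/4]$. By homogeneity, it suffices to show that $Y_0\le\theta$ implies $w\le C$ on $B_1$.

Let $n_*$ be the least $n\ge0$ with $2^n\varepsilon>c_0$. We claim that $Y_n\le\theta2^{-Mn}$ for $n\le n_*$.

Suppose this holds for some $n<n_*$. Then $\varepsilon\le2^{-n-2}$. Take a $2^{n+2}$-Lipschitz cutoff $\eta$ that equals $1$ on $B_{r_{n+1}}$ and vanishes outside $B_{r_{n+1}+2^{-n-2}}$. The function $f=\eta(w-k_{n+1})_+$ satisfies $|\{f\ne0\}|\le(2^{n+1}Y_n)^p$. Lemma 4.1 with $U=B_{r_n}$ gives $[f]\le C2^nY_n$. By Lemma 3.1(2) and $(M-1)p\beta\ge1$,
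$$Y_{n+1}\le C2^n\big((2^{n+1}Y_n)^{p\beta}+\varepsilon\big)Y_n\le C\big((2\theta)^{p\beta}+c_0\big)Y_n.$$
Choose $\theta$ and $c_0$ so that the right side is at most $2^{-M}Y_n$. This proves the claim.

For $n=n_*$ we have $\varepsilon\le2^{-n}<\varepsilon/c_0$. If $x\in B_1$, then $x\,\delta_\varepsilon K\subset B_{r_n}$. Since $(w-k_n)_+$ is an $\varepsilon$-subsolution, (3.2) gives
$$(w(x)-k_n)_+\le C\varepsilon^{-Q/p}Y_n\le C\varepsilon^{M-Q/p}\le C.\qquad∎$$

The next observation lets us use this estimate at the boundary.

> **(∗)** If $B$ is any ball and $G\le k$ on $B\setminus\Omega$, then $(u_\varepsilon-k)_+$ is an $\varepsilon$-subsolution in all of $B$.

In $\Omega$ this follows from convexity. On $B\setminus\Omega$ the function takes its minimum value $0$, so the inequality is immediate.

**Corollary 4.3.** Let $v$ be bounded and measurable, with $v=G$ outside $\Omega$. For every $x\in\mathbb G$ and $r\ge\varepsilon$,
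$$\sup_{B_r(x)}|u_\varepsilon-v|\le\operatorname*{osc}_{B_{2r}(x)}v+Cr^{-Q/p}\|u_\varepsilon-v\|_p.\tag{4.1}$$

*Proof.* Take $k=\sup_{B_{2r}(x)}v$. On $B_{2r}(x)$ we have $(u_\varepsilon-k)_+\le|u_\varepsilon-v|$. Apply (∗) and Lemma 4.2, and then repeat with all signs changed. ∎

**Proof of Theorem A.** For $G\in C_c^\infty$, let $HG$ be the minimizer in Proposition 3.3. By (3.6) and (F2), we may take it to be $p$-harmonic in $\Omega$ and equal to $G$ at every other point. Apply (4.1) with $v=HG$, and let first $\varepsilon\to0$ and then $r\to0$. This gives locally uniform convergence in $\Omega$.

By (3.3),
$$\sup|HG-H\tilde G|\le\sup|G-\tilde G|.$$
So $H$ extends to $C_c(\mathbb G)$ by uniform approximation, and $HG$ is $p$-harmonic in $\Omega$ by (F2). By (3.3) again, $u_\varepsilon\to HG$ both in $L^p(\mathbb G)$ and locally uniformly in $\Omega$, for every $G\in C_c(\mathbb G)$.

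The definition of $H$ does not involve $K$. The compact sets $\Gamma_\varepsilon$ decrease to $\partial\Omega$, so (3.3) shows that $HG|_\Omega$ depends only on $g$. ∎

## 5. The Wiener criterion

Let $U$ be a ball and $F\Subset U$. The infimum defining $\operatorname{cap}^*(F,U)$ is taken over a closed convex set, so it is attained at a unique function $P$. We call $P$ the *potential* of $F$ in $U$. By truncation, $0\le P\le1$ and $P=1$ a.e. on $F$. Minimality gives
$$\int J(\nabla P)\cdot\nabla\phi\ge0\quad\text{for all }\phi\in W_0^{1,p}(U)\text{ with }\phi\ge0\text{ a.e. on }F.\tag{5.1}$$
Equality holds if $\phi=0$ a.e. on $F$. Thus $P$ is a weak supersolution in $U$, and its Riesz measure $\omega$ is supported in $\overline F$. We use the representative of $P$ specified in (F3).

**Lemma 5.1.** We have $\omega(U)=\operatorname{cap}^*(F,U)$. For every ball $B\subset U$,
$$\omega(B)\le p^p\operatorname{cap}^*(F\cap B,U).$$

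*Proof.* For the first claim, use $\phi=\eta-P$ in (5.1), where $\eta\in C_c^\infty(U)$ equals $1$ on $\overline F$.

For the second, let $\psi$ be the potential of $F\cap B$ in $U$. Taking $\phi=\psi^p(1-P)$ gives
$$\int\psi^p|\nabla P|^p\le p\int\psi^{p-1}|\nabla P|^{p-1}|\nabla\psi|.$$
Hence $\|\psi\nabla P\|_p\le p\|\nabla\psi\|_p$. If $\eta\in C_c^\infty(B)$ and $0\le\eta\le1$, then $\psi^p-\eta\ge0$ a.e. on $F$. Therefore
$$\int\eta\,d\omega\le\int J(\nabla P)\cdot\nabla(\psi^p)\le p\|\psi\nabla P\|_p^{p-1}\|\nabla\psi\|_p\le p^p\|\nabla\psi\|_p^p.$$
Take the supremum over $\eta$. ∎

**Proposition 5.2.** A point $y\in\partial\Omega$ satisfies (W) if and only if $HG$ is continuous at $y$ for every $G\in C_c(\mathbb G)$.

*Proof.* Balls without a stated centre are centred at $y$.

*Sufficiency.* By uniform approximation, we may assume $G\in C_c^\infty$. Let $u=HG$, fix $k>G(y)$, and put $M(t)=\operatorname{ess\,sup}_{B_t}(u-k)_+$.

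Let $t=2^{-j}$ be so small that $G\le k$ on $U=B_{16t}$. Write $M=M(16t)$, and let $P$ be the potential of $F_j$ in $U$. On $U$ define
$$\phi=\big(u-k-M(1-P)\big)_+.$$
Since $0\le\phi\le MP$, we have $\phi\in W_0^{1,p}(U)$. Also $\phi=0$ a.e. outside $\Omega$. So (3.6) and the equality case of (5.1) give
$$\int\big(J(\nabla u)-J(-M\nabla P)\big)\cdot\nabla\phi=0.$$
On $\{\phi>0\}$ we have $\nabla\phi=\nabla u+M\nabla P$. Strict monotonicity of $J$ forces $\nabla\phi=0$, and hence $\phi=0$. Thus
$$(u-k)_+\le M(1-P)\quad\text{a.e. in }U.\tag{5.2}$$

Multiplying $P$ by a cutoff and using (F1) gives $\operatorname{cap}^*(F_j,B_{2t})\le C\operatorname{cap}^*(F_j,U)$. If $x\in B_t$, then $B_{9t}(x)\subset U$ and $\overline{F_j}\subset B_{2t}(x)$. By (F3) and Lemma 5.1,
$$P(x)\ge c\int_{2t}^{3t}\Big(\frac{\operatorname{cap}^*(F_j,U)}{\rho^{Q-p}}\Big)^{1/(p-1)}\frac{d\rho}\rho\ge c\gamma_j^{1/(p-1)}.$$
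Together with (5.2), this gives, for all large $j$,
$$M(2^{-j})\le\exp\big(-c\gamma_j^{1/(p-1)}\big)\,M(2^{4-j}).$$

The series in (W) diverges along some residue class modulo $4$. Since $M(t)$ is monotone, $M(t)\to0$ as $t\to0$. As $u$ is continuous in $\Omega$ and equals $G$ elsewhere, $\limsup_{x\to y}u(x)\le k$. Let $k\downarrow G(y)$, and apply the same argument to $-G$.

*Necessity.* Suppose the series converges. Fix $U=B_R\supset\overline\Omega$ with $R\ge2$. Let $P_j$ be the potential of $F_j$ in $U$, with Riesz measure $\omega_j$, and put
$$c_j=\operatorname{cap}^*(F_j,U)\le2^{-j(Q-p)}\gamma_j.$$

The sequence $c_j$ decreases to $0$. For $p\le Q$ this follows from $\gamma_j\to0$. For $p>Q$, (F1) with $p_1=\infty$ shows that $\gamma_j\ge c>0$ whenever $|F_j|>0$. So in that case $|F_j|=0$ and $c_j=0$ for large $j$.

By Lemma 5.1,
$$\mathbf W^1\omega_j(y)\le C\sum_{i\ge0}\big(2^{i(Q-p)}c_{\max(i,j)}\big)^{1/(p-1)}.$$
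The $i$-th term is at most $\gamma_i^{1/(p-1)}$ and tends to $0$ as $j\to\infty$. So the sum tends to $0$. Also, by (F1),
$$\inf_{B_{1/2}}P_j\le C\|P_j\|_p\le Cc_j^{1/p}\to0.$$
By (F3) with $r=1/2$, we can fix $j$ with $P_j(y)<1$.

Choose $G\in C_c^\infty(B_{2^{-j}})$ with $0\le G\le1=G(y)$, and let $u=HG$. Since $G\le P_j$ a.e. outside $\Omega$, the function $(u-P_j)_+$ belongs to $V\cap W_0^{1,p}(U)$. Testing (3.6) and (5.1) with it, as before, gives $u\le P_j$ a.e. Hence
$$\operatorname*{ess\,liminf}_{x\to y}u(x)\le P_j(y)<1=u(y).$$
So $u$ is not continuous at $y$. ∎

**Proof of Theorem B.** Suppose $HG$ is continuous at $y$. Then (4.1), centred at $y$ and with $v=HG$, gives the limit in (1.2). Conversely, if that limit holds, letting $\varepsilon\to0$ first shows that $HG$ is continuous at $y$. Proposition 5.2 now gives the first assertion.

If (W) holds on all of $\partial\Omega$, then $HG\in C_c(\mathbb G)$ is uniformly continuous, and (4.1) gives uniform convergence. Conversely, statement 1 implies (1.2) at every boundary point. ∎

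## 6. The rate of convergence

### Hölder estimates down to scale $\varepsilon$

**Lemma 6.1.** For each $\kappa>0$ there is $\theta\in(0,1)$ with the following property. Let $w\ge0$ be an $\varepsilon$-subsolution in $B_{3r}$, with $\varepsilon\le r/2$ and $|\{w=0\}\cap B_{2r}|\ge\kappa|B_{2r}|$. Then
$$\sup_{B_r}w\le\theta\sup_{B_{4r}}w.$$

*Proof.* We may assume that $r=1$, that $\sup_{B_4}w=1$, and that $w=0$ outside $B_4$. For $\sigma>0$ put $v=1+\sigma-w$. Let $\eta$ be a $2$-Lipschitz cutoff that equals $1$ on $B_{5/2}$ and vanishes outside $B_3$. By (3.1),
$$\iint J(Dv)\,D(\eta^pv^{1-p})\ge0.\tag{6.1}$$

Let $a\ge b>0$ be the values of $v$ at the two points $x$ and $x\,\delta_\varepsilon z$, and let $\eta_1,\eta_2$ be the corresponding values of $\eta$. Put
$$\eta_0=\min(\eta_1,\eta_2),\qquad\ell=\log(a/b),\qquad h=1-e^{-\ell}\le\min(1,\ell).$$
The integrand in (6.1), multiplied by $\varepsilon^p$, is
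$$h^{p-1}\big(\eta_1^p-\eta_2^pe^{(p-1)\ell}\big)\le h^{p-1}(\eta_1^p-\eta_0^p)-\eta_0^ph^{p-1}\big(e^{(p-1)\ell}-1\big).$$
The first term on the right is at most $C(\eta_0\ell)^{p-1}|\eta_1-\eta_2|+C|\eta_1-\eta_2|^p$. Moreover $h^{p-1}(e^{(p-1)\ell}-1)\ge c\ell^p$, as one sees by considering $\ell\to0$ and $\ell\to\infty$. By Young's inequality, the whole expression is at most
$$-\tfrac c2\,\eta_0^p\ell^p+C|\eta_1-\eta_2|^p.$$
So (6.1) gives $[\log v]_{B_2}\le C$, uniformly in $\sigma$.

The function $f=\log((1+\sigma)/v)\ge0$ vanishes where $w$ does. Lemma 3.1(1) therefore gives $\|f\|_{L^p(B_2)}\le C(\kappa)$. Since $f$ is a convex increasing function of $w$, Lemma 4.2 gives $f\le C_1(\kappa)$ on $B_1$. Letting $\sigma\to0$ yields $w\le1-e^{-C_1}$ on $B_1$. ∎

For the rest of this section, assume the hypotheses of Theorem C and write $u=HG$. Constants $C$ may now depend on $\Omega$ and $G$.

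**Lemma 6.2.** There is $\alpha_1=\alpha_1(\mathbb G,K,p,\kappa,\alpha)\in(0,1)$ such that, for all $x,\tilde x\in\mathbb G$,
$$|u_\varepsilon(x)-u_\varepsilon(\tilde x)|\le C\big(d(x,\tilde x)+\varepsilon\big)^{\alpha_1},\qquad|u(x)-u(\tilde x)|\le Cd(x,\tilde x)^{\alpha_1}.$$

*Proof.* Let $\theta$ be the constant of Lemma 6.1 for $\min(\kappa,1/2)$. We show that, for $2\varepsilon\le r\le t_0/8$,
$$\operatorname*{osc}_{B_r(x)}u_\varepsilon\le\frac{1+\theta}2\operatorname*{osc}_{B_{19r}(x)}u_\varepsilon+Cr^\alpha.\tag{6.2}$$

If $B_{3r}(x)$ does not meet $\Omega$, this follows from the Hölder continuity of $G$.

If $B_{3r}(x)\subset\Omega$, let $k$ be the midpoint of the supremum and infimum of $u_\varepsilon$ on $B_{4r}(x)$. One of $(u_\varepsilon-k)_+$ and $(k-u_\varepsilon)_+$ vanishes on at least half of $B_{2r}(x)$. Applying Lemma 6.1 to it gives (6.2).

Otherwise, since balls are connected, there is $y\in\partial\Omega\cap B_{3r}(x)$. Let $k_+$ and $k_-$ be the supremum and infimum of $G$ on $B=B_{16r}(y)\subset B_{19r}(x)$. By (∗) and (1.3), Lemma 6.1 applies, with centre $y$ and radius $4r$, to $(u_\varepsilon-k_+)_+$ and $(k_--u_\varepsilon)_+$. Since $k_-\le u_\varepsilon(y)\le k_+$, their suprema over $B$ add up to at most $\operatorname{osc}_Bu_\varepsilon$. Hence
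$$\operatorname*{osc}_{B_{4r}(y)}u_\varepsilon\le k_+-k_-+\theta\operatorname*{osc}_Bu_\varepsilon.$$
As $B_r(x)\subset B_{4r}(y)$, this proves (6.2).

Iterating (6.2) gives the first estimate for any $0<\alpha_1<\min(\alpha,1)$ with $19^{-\alpha_1}>(1+\theta)/2$. The second follows on letting $\varepsilon\to0$. ∎

### Proof of Theorem C

We smooth $u$ by averaging its left translates, and show that the result almost solves the nonlocal equation in the weak sense. Put $\Omega_t=\{x:d(x,\mathbb G\setminus\Omega)>t\}$ and
$$n_0=s(N+2),\qquad\alpha_2=\frac{\nu\alpha_1}q,\qquad\lambda=\varepsilon^{1/(n_0+1)},\qquad r=\lambda^{\alpha_2/(2q)}.$$
Then $\varepsilon\le\lambda\le r\le1$ and $\varepsilon\lambda^{-n_0}=\lambda$.

Take a $(2/r)$-Lipschitz cutoff $\eta$ that equals $1$ on $\Omega_r$ and vanishes outside $\Omega_{r/2}$. Test the equation for $u$ with $\eta^pu$, and apply Lemma 4.1 to $u_\varepsilon+\|G\|_\infty$. This gives
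$$\|\nabla u\|_{L^p(\Omega_r)}+[u_\varepsilon]_{\Omega_r}\le C/r.\tag{6.3}$$

**Step 1: left translates.** Let $|h|$ denote the Euclidean norm. The map $h\mapsto x^{-1}hx$ is linear, with norm bounded for $x\in\Omega$. So, for $x\in\Omega$ and $|h|\le1$,
$$d(x,hx)=d(0,x^{-1}hx)\le C|h|^{1/s}.$$
Fix $c>0$ such that $d(x,hx)<\lambda$ whenever $x\in\Omega$ and $|h|\le c\lambda^s$.

For such $h$, put $u^h(x)=u(hx)$. This function is $p$-harmonic in $\Omega_r$. It satisfies $\|\nabla u^h\|_{L^p(\Omega_{2r})}\le C/r$ by (6.3), and $|u^h-u|\le C\lambda^{\alpha_1}$ in $\Omega$ by Lemma 6.2.

Let $\zeta$ be a $(1/r)$-Lipschitz cutoff that equals $1$ on $\Omega_{3r}$ and vanishes outside $\Omega_{2r}$. Testing the equations for $u$ and $u^h$ with $\zeta(u-u^h)$ gives
$$\int\zeta\,\big(J(\nabla u)-J(\nabla u^h)\big)\cdot(\nabla u-\nabla u^h)\le Cr^{-p}\lambda^{\alpha_1}.$$
By (2.1),
$$\|\nabla u-\nabla u^h\|_{L^p(\Omega_{3r})}\le Cr^{-1}\lambda^{\alpha_1/q}.\tag{6.4}$$

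**Step 2: smoothing the function and its flux.** Let $\chi$ be a smooth probability density supported in $\{|h|\le c\lambda^s\}$, with $\|\chi\|_{C^2}\le C\lambda^{-n_0}$. Define
$$Tf(x)=\int f(hx)\chi(h)\,dh=\int f(y)\chi(yx^{-1})\,dy.$$
The first formula shows that $T$ commutes with each $X_i$. The second gives
$$\|Tf\|_{C^2(\Omega_{2r})}\le C\lambda^{-n_0}\|f\|_{L^1(\Omega_r)}.\tag{6.5}$$

Put $w=Tu$ and $Z=\Omega_{3r}\times K$. For $x\in\Omega_{2r}$ define
$$A(x,z)=T\big(J(\nabla u\cdot z')\big)(x)=\int J\big(\nabla u^h(x)\cdot z'\big)\chi(h)\,dh.$$
By (3.5) and (6.5), $|Dw-\nabla w\cdot z'|\le C\lambda$ on $Z$. By (6.4) and Minkowski's inequality, for each $h\in\operatorname{supp}\chi$,
$$\|Dw-\nabla u^h\cdot z'\|_{L^p(Z)}\le Cr^{-1}\lambda^{\alpha_1/q}.$$
In particular, $\|Dw\|_{L^p(Z)}\le C/r$. Applying (2.2) and averaging over $h$ gives
$$\|J(Dw)-A\|_{L^{p'}(Z)}\le Cr^{1-p}\lambda^{\alpha_2}.\tag{6.6}$$

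By (3.4) and the equation for $u$,
$$\int_Kz'\cdot\nabla_xA(x,z)\,d\pi=c_K\sum_iX_iT\big(|\nabla u|^{p-2}X_iu\big)=0\quad\text{in }\Omega_{2r}.\tag{6.7}$$

Let $\phi$ be bounded and measurable, and zero outside $\Omega_{4r}$. Then $D\phi$ vanishes outside $Z$, and
$$\iint_ZA\,D\phi=\int_{\Omega_{4r}}\phi(x)\int_K\frac{A(x\,\delta_\varepsilon(-z),z)-A(x,z)}\varepsilon\,d\pi\,dx.$$
Expand the difference quotient by (3.5). The first-order term integrates to zero by (6.7). The remainder is at most $C\varepsilon\lambda^{-n_0}r^{1-p}=C\lambda r^{1-p}$, by (6.3) and (6.5). Combining this with (6.6), we get
$$\Big|\iint_ZJ(Dw)\,D\phi\Big|\le Cr^{1-p}\lambda^{\alpha_2}\big([\phi]+\|\phi\|_\infty\big).\tag{6.8}$$

**Step 3: an $L^p$ estimate.** We have $|w-u|\le C\lambda^{\alpha_1}$ in $\Omega$. Since $u_\varepsilon=u$ outside $\Omega$, Lemma 6.2 gives
$$|u_\varepsilon-w|\le\tau:=Cr^{\alpha_1}\quad\text{on }\Omega\setminus\Omega_{4r}.$$
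Define
$$\phi=\operatorname{sgn}(u_\varepsilon-w)\,\big(|u_\varepsilon-w|-\tau\big)_+\mathbf 1_\Omega.$$
Then $|\phi|\le2\|G\|_\infty$, and $\phi$ vanishes outside $\Omega_{4r}$.

In $\Omega$, $\phi$ is a nondecreasing $1$-Lipschitz function of $u_\varepsilon-w$. So on $Z$ we have $D\phi=\vartheta\,(Du_\varepsilon-Dw)$ with $0\le\vartheta(x,z)\le1$. In particular, $[\phi]\le C/r$.

By (3.1), $\iint J(Du_\varepsilon)D\phi=0$. Monotonicity of $J$ and (6.8) now give
$$\iint_Z\big(J(Dw+D\phi)-J(Dw)\big)D\phi\le\iint_Z\big(J(Du_\varepsilon)-J(Dw)\big)D\phi\le Cr^{-p}\lambda^{\alpha_2}.$$
By (2.1), $[\phi]\le Cr^{-1}\lambda^{\alpha_2/q}=Cr$. Lemma 3.1(2) gives $\|\phi\|_p\le Cr$. Therefore
$$\|u_\varepsilon-u\|_p\le Cr^{\alpha_1}.$$

**Step 4: the uniform estimate.** Apply (4.1) with $v=u$ and radius $R=r^{\alpha_1/(\alpha_1+Q/p)}\ge\varepsilon$. We obtain
$$\sup_{\mathbb G}|u_\varepsilon-u|\le C\big(R^{\alpha_1}+R^{-Q/p}r^{\alpha_1}\big)\le CR^{\alpha_1}=C\varepsilon^\gamma,$$
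where
$$\gamma=\frac{\alpha_1^2}{\alpha_1+Q/p}\cdot\frac{\alpha_2}{2q(n_0+1)}>0.\qquad∎$$

## 7. Proof of Corollary D

**Parts (a) and (b).** Apply the Sobolev inequality to a function admissible for $\operatorname{cap}^*(F_j,B_{2^{1-j}})$. This gives $\gamma_j\ge c\,\theta_j^{p/p_1}$ for each finite exponent $p_1$ allowed in (F1). Part (a) follows, with $p_1=Qp/(Q-p)$ for its second statement.

If $p>Q$, the choice $p_1=\infty$ gives $\gamma_j\ge c$ whenever $\theta_j>0$. If some $\theta_j$ is zero, then $\gamma_i=0$ for all $i\ge j$. This proves (b).

**Part (c).** The group law of $\mathbb H$ is
$$xy=\Big(x'+y',\ x_3+y_3+\tfrac12(x_1y_2-x_2y_1)\Big).$$
Left translations are affine, so we may take the boundary point to be $0$. With $t=2^{-j}$, scaling gives $\gamma_j=\operatorname{cap}^*(\delta_{1/t}F_j,B_2)$.

*The case $p\ge2$.* The complement of a Lipschitz domain contains a truncated open Euclidean cone with vertex $0$. If necessary, apply the isometric automorphism $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$. The complement then contains $\{(\sigma\xi,\sigma):0<\sigma<\sigma_1,\ \xi\in\Delta\}$ for some $\sigma_1>0$ and some disc $\Delta\subset\mathbb R^2$. For a fixed small $\sigma_0>0$ and all large $j$, it follows that
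$$\delta_{1/t}F_j\supset E:=\{(t\sigma\xi,\sigma):\sigma_0<\sigma<2\sigma_0,\ \xi\in\Delta\},\qquad|E|=ct^2.$$

Let $f=\mathbf 1_E/|E|$ and $x\in E$. Since $Q=4$, we have $\int_{B_\rho(x)}f\le C\rho^4/t^2$. If $\rho\ge t$, every $\tilde x\in E\cap B_\rho(x)$ satisfies
$$|\tilde x_3-x_3|\le C(\rho^2+t^2)\le C\rho^2,$$
so $\int_{B_\rho(x)}f\le C\rho^2$. Use the first bound for $\rho\le t$ and the second for $\rho\ge t$. Summing over dyadic annuli gives
$$\int f(\tilde x)\,d(x,\tilde x)^{-2}\,d\tilde x\le Cj\qquad(x\in E).$$

Let $v\in W_0^{1,2}(B_2)$ solve $-(X_1^2+X_2^2)v=f$. The fundamental solution of this operator is comparable to $d^{-2}$ [Fol]. By the maximum principle, $v\le Cj$ a.e. on $E$. Hence $\|\nabla v\|_2^2=\int fv\le Cj$.

For any $\psi$ admissible for $\operatorname{cap}^*(E,B_2)$, we now have
$$1\le\int f\psi=\int\nabla v\cdot\nabla\psi\le Cj^{1/2}\|\nabla\psi\|_p.$$
Thus $\gamma_j^{1/(p-1)}\ge cj^{-p/(2(p-1))}\ge c/j$, and (W) holds.

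*The case $p<2$.* Consider the Euclidean Lipschitz domain
$$\Omega=\{|x|<1\}\setminus\{x_3\ge|x'|\}.$$
For large $j$, we have $\delta_{1/t}F_j\subset B_1\cap\{|x'|\le C_0t\}$. Multiply $(2-|x'|/(C_0t))_+$ by a fixed cutoff that equals $1$ on $B_1$ and is supported in $B_2$. The product is admissible. Its horizontal gradient is bounded by $C/t$ and is supported on a set of measure at most $Ct^2$. Hence $\gamma_j\le C2^{-j(2-p)}$, and (W) fails at $0$.

Theorem B completes the proof. ∎
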